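# A short proof that perfect state transfer does not cross a bridge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coutinho, Juliano and Spier proved that $P_2$ and $P_3$ are the only trees with perfect state transfer. We give a short, self-contained proof of a stronger statement: in any connected graph other than $P_2$ and $P_3$, perfect state transfer cannot occur between two vertices separated by a bridge. The main step is to square and sum the discrete Green identity across the bridge.

## 1. Introduction

Let $G$ be a finite simple graph with adjacency matrix $A$. There is *perfect state transfer* between distinct vertices $u$ and $v$ if $\exp(i\tau A)e_u=\gamma e_v$ for some $\tau>0$ and $\gamma\in\mathbb C$. An edge *separates* $u$ and $v$ if deleting it leaves them in different components.

**Theorem 1.** *Let $G$ be a connected graph with perfect state transfer between $u$ and $v$. If some edge separates $u$ and $v$, then $G$ is $P_2$ or $P_3$.*

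Any two vertices of a tree are separated by an edge, so we obtain the following.

**Corollary 2.** *No tree with more than three vertices admits perfect state transfer.*

### Previous results

Corollary 2 answers a question of Godsil [7] and was conjectured by Coutinho and Liu [5]. Coutinho, Juliano and Spier proved it in [4]. Their main theorem [4, Theorem 8] is Theorem 1 under the extra hypothesis that each of $u$ and $v$ lies on a separating edge. (Connectedness is implicit there.)

Their proof starts from path-sum identities for characteristic polynomials, and uses interlacing and partial fractions to build two arrowhead matrices. It matches their eigenvalues by a pigeonhole argument, then applies Weyl's inequality, its equality case, and an eccentricity bound. It also imports three results:

- the arithmetic characterization of perfect state transfer, which is based on [8];
- the bound $\pi/\sqrt2$ on the minimum transfer time [3, Theorem 14];
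- the case in which $uv$ is itself a bridge [2, Theorem 11], which in turn uses the theorem of Fan and Godsil on double stars [6].

Song [10, Theorem 3.1] recently generalized the eigenvalue estimate of [4]. For nonadjacent $u$ and $v$, his result shows that a separating edge at just one of them suffices. His proof also uses arrowhead matrices and the equality case of Weyl's inequality.

An earlier note [1] announces Corollary 2, starting from the assertion that the two transfer vertices have the same distance partition. That assertion is false in general: it fails for the transfer between the midpoints of opposite sides of the grid $P_3\square P_3$.

### What is new

As in [4], we show that perfect state transfer forces certain eigenvalues to be at least $\sqrt2$ apart (Lemma 3), and that a bridge forbids this (Proposition 4).

The new part is the proof of Proposition 4. It uses one identity for eigenvectors, the Cauchy–Schwarz and Bessel inequalities, and the positivity of the Perron vector. It replaces both the rational-function and perturbation arguments of [4, 10] and the separate argument of [2, 6]. It also covers a bridge incident with neither $u$ nor $v$, which to my knowledge is new for general graphs.

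Lemma 3 is known. We include a short proof, so that no result about quantum walks is assumed.

## 2. Perfect state transfer forces a gap

Write $A=\sum_\theta\theta E_\theta$ for the spectral decomposition, and let $\Phi=\{\theta:E_\theta e_u\ne0\}$. Distinct vertices $u,v$ are *strongly cospectral* if $E_\theta e_v=\pm E_\theta e_u$ for every $\theta$. The sign then splits $\Phi$ into disjoint sets $\Phi^+$ and $\Phi^-$. Both are nonempty, since $e_v\neq\pm e_u$.

**Throughout, $\lambda$ ranges over $\Phi^+$ and $\mu$ ranges over $\Phi^-$.**

The next lemma combines Godsil's integrality theorem [8] with [3, Theorem 14]. For the reduction modulo 2, compare also [10, Lemma 2.1].

**Lemma 3.** *If there is perfect state transfer between $u$ and $v$, then they are strongly cospectral, and $|\lambda-\mu|\ge\sqrt2$ for all $\lambda,\mu$.*

*Proof.* Applying $E_\theta$ to the definition gives $e^{i\tau\theta}E_\theta e_u=\gamma E_\theta e_v$. The vectors $E_\theta e_u$ and $E_\theta e_v$ are real, and $|\gamma|=1$. Hence $u$ and $v$ are strongly cospectral, with $e^{i\tau\lambda}=\gamma$ and $e^{i\tau\mu}=-\gamma$.

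The differences of elements of $\Phi$ therefore generate a subgroup $\delta\mathbb Z$ of $(\pi/\tau)\mathbb Z$, with $\delta>0$. Each $\lambda-\mu$ is an odd multiple of $\pi/\tau$, and hence an odd multiple of $\delta$. It suffices to show that $\delta^2$ is an integer other than $1$.

Let $f_\pm(t)=\prod_{\theta\in\Phi^\pm}(t-\theta)$. This is the monic polynomial of least degree with
$$f_\pm(A)(e_u\pm e_v)=0,$$
so its coefficients are rational. Its roots are algebraic integers, so $f_\pm\in\mathbb Z[t]$.

The sum $\sum_{\theta,\eta\in\Phi}(\theta-\eta)^2$ is symmetric in the roots of $f_+f_-$, so it is an integer. It is also a positive integer multiple of $\delta^2$, so $\delta^2$ is rational. As an integer combination of eigenvalues, $\delta$ is an algebraic integer. Thus $\delta^2\in\mathbb Z$.

Modulo 2, both $f_+(A)$ and $f_-(A)$ annihilate the nonzero vector $e_u+e_v\equiv e_u-e_v$. By Bézout's identity, $f_+$ and $f_-$ are not coprime in $\mathbb F_2[t]$. Their resultant $\prod_{\lambda,\mu}(\lambda-\mu)$ is therefore even. If $\delta=1$, it would be a product of odd integers. Hence $\delta\neq1$. ∎

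## 3. A bridge forbids the gap

Theorem 1 follows at once from Lemma 3 and the next proposition, which also implies [4, Proposition 7].

**Proposition 4.** *Let $u$ and $v$ be strongly cospectral vertices of a connected graph $G$, separated by an edge. If $|\lambda-\mu|\ge\sqrt2$ for all $\lambda,\mu$, then $G$ is $P_2$ or $P_3$.*

*Proof.* For $\theta\in\Phi$, put $w_\theta=\|E_\theta e_u\|>0$ and $x_\theta=E_\theta e_u/w_\theta$. The $x_\theta$ are orthonormal eigenvectors, with $x_\theta(u)=w_\theta$ and $x_\theta(v)=\pm w_\theta$ for $\theta\in\Phi^\pm$. Moreover,
$$
p:=\frac{e_u+e_v}2=\sum_\lambda w_\lambda x_\lambda,\qquad
q:=\frac{e_u-e_v}2=\sum_\mu w_\mu x_\mu,\qquad
\sum_\lambda w_\lambda^2=\sum_\mu w_\mu^2=\frac12. \tag{1}
$$
By Bessel's inequality, $\sum_{\theta\in\Phi}x_\theta(s)^2\le1$ for every vertex $s$. By the Perron–Frobenius theorem, the largest eigenvalue $\rho$ of $A$ lies in $\Phi^+$.

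Let $ab$ be the separating edge, and let $S$ be the vertex set of the component of $G-ab$ containing $u$. Label the ends so that $u,a\in S$ and $v,b\notin S$. Let $P$ be the diagonal projection onto the coordinates in $S$, and put
$$z_{\lambda\mu}=x_\lambda^{T}Px_\mu .$$
Since $ab$ is the only edge leaving $S$, we have $AP-PA=e_be_a^T-e_ae_b^T$. Multiplying by $x_\lambda^T$ on the left and $x_\mu$ on the right gives
$$
(\lambda-\mu)\,z_{\lambda\mu}=x_\lambda(b)\,x_\mu(a)-x_\lambda(a)\,x_\mu(b). \tag{2}
$$
Define
$$
N=\sum_{\lambda,\mu}z_{\lambda\mu}^2,\qquad C=\sum_{\lambda,\mu}(\lambda-\mu)^2z_{\lambda\mu}^2 .
$$
We will show that $C\le2N$ unless $G=P_2$. By hypothesis, every term of $C-2N=\sum\big((\lambda-\mu)^2-2\big)z_{\lambda\mu}^2$ is nonnegative. So $C\le 2N$ forces
$$
|\lambda-\mu|=\sqrt2\quad\text{whenever }z_{\lambda\mu}\ne0. \tag{3}
$$

**Case 1: exactly one of $u,v$ is an end of the bridge.** By symmetry, assume $a=u$ and $b\ne v$. Then $p(b)=q(b)=0$. Squaring (2), summing, and using (1), we get
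$$
C=\sum_{\lambda,\mu}\big(x_\lambda(b)w_\mu-w_\lambda x_\mu(b)\big)^2
=\frac12\sum_{\theta\in\Phi}x_\theta(b)^2-2p(b)q(b)\le\frac12 .
$$
On the other hand, (1) and Cauchy–Schwarz give
$$
\frac14=p^TPq=\sum_{\lambda,\mu}w_\lambda w_\mu z_{\lambda\mu}\le\frac12\sqrt N .
$$
Hence $C\le\frac12\le2N\le C$. So (3) holds, and equality in Cauchy–Schwarz gives $z_{\lambda\mu}=w_\lambda w_\mu\neq0$. Therefore $|\lambda-\mu|=\sqrt2$ for all $\lambda,\mu$.

Taking $\lambda=\rho$ shows that $\Phi^-=\{\rho-\sqrt2\}$, so $q$ is an eigenvector. As $u$ and $v$ are nonadjacent, $(Aq)(u)=0$, so the eigenvalue is $0$. It follows that $\Phi^+\subseteq\{\pm\sqrt2\}$, and thus
$$Aq=0,\qquad A^2p=2p .$$
The first equation says that $u$ and $v$ have the same neighbours. All neighbours of $v$ lie outside $S$, and the only neighbour of $u$ outside $S$ is $b$. So $Ae_u=Ae_v=e_b$. The second equation now reads $Ae_b=e_u+e_v$. Since $G$ is connected, $G=P_3$.

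**Case 2: both or neither of $u,v$ are ends of the bridge.** Since $\Phi^+$ and $\Phi^-$ are disjoint, (2) and Lagrange's identity give
$$
C\le\sum_{\substack{\theta,\eta\in\Phi\\ \theta<\eta}}\big(x_\theta(b)x_\eta(a)-x_\theta(a)x_\eta(b)\big)^2
\le\Big(\sum_{\theta\in\Phi} x_\theta(a)^2\Big)\Big(\sum_{\theta\in\Phi} x_\theta(b)^2\Big)\le1 .
$$

To bound $N$, let $W^\pm$ be the span of $\{x_\theta:\theta\in\Phi^\pm\}$. Then $(z_{\lambda\mu})$ is the matrix of the bilinear form $(f,g)\mapsto f^TPg$ on $W^+\times W^-$. Its sum of squared entries, $N$, is the same in all orthonormal bases of $W^+$ and $W^-$. We choose convenient ones.

Put $y=Ae_u-A_{uv}e_v$ and $y'=Ae_v-A_{uv}e_u$. These are the indicator vectors of the neighbours of $u$ and of $v$ outside $\{u,v\}$. In the present case, $y$ is supported in $S$ and $y'$ is supported outside $S$. Also,
$$y\pm y'=(A\mp A_{uv}I)(e_u\pm e_v)\in W^\pm .$$
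Since $W^+\perp W^-$, we have $\|y\|=\|y'\|$. If this norm is $0$, then $G=P_2$ and we are done.

Otherwise, for each sign,
$$\frac{e_u\pm e_v}{\sqrt2},\qquad \frac{y\pm y'}{\sqrt2\,\|y\|}$$
is an orthonormal pair in $W^\pm$. Extend these pairs to orthonormal bases. The first two diagonal entries of the form both equal $\frac12$, so $N\ge\frac12$. Thus $C\le 1\le2N$, and (3) holds.

Since $\rho>\mu$, (3) gives $(\rho-\mu)z_{\rho\mu}=\sqrt2\,z_{\rho\mu}$ for every $\mu$. Take $\lambda=\rho$ in (2), multiply by $w_\mu$, and sum over $\mu$:
$$
\sqrt2\;x_\rho^TPq=x_\rho(b)\,q(a)-x_\rho(a)\,q(b).
$$
The left side is $w_\rho/\sqrt2$. The right side is $w_\rho$ if $(a,b)=(u,v)$, and is $0$ if neither $u$ nor $v$ is an end of the bridge. This contradicts $w_\rho>0$. ∎

## 4. Remarks

**Sources of the ideas.** Identity (2) is the discrete Green formula, which on a path is the Christoffel–Darboux identity. Bounding eigenvalue gaps by summing squared matrix elements of a commutator is the classical "sum rule" technique; see, for example, [9]. The deduction of $\Phi^-=\{0\}$ from the equality of all gaps, used in Case 1, also appears in the proof of [10, Theorem 3.1].

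**Sharpness.** Theorem 1 does not extend to cuts with two edges, since $C_4$ has perfect state transfer between opposite vertices.

**Song's bound.** Case 1 also reproves the gap bound of [10, Theorem 3.1]. Let $u,v$ be nonadjacent strongly cospectral vertices of a connected graph. Let $S$ consist of $u$ and those components of $G-\{u,v\}$ that contain no neighbour of $v$. The edges leaving $S$ join $u$ to a set $B$ of $k$ vertices, with $v\notin B$.

Replace $e_b$ by the indicator vector $\mathbf 1_B$, and each $x(b)$ by $x^T\mathbf 1_B$. Case 1 then gives $C\le k/2$ and $N\ge1/4$, so $\min|\lambda-\mu|\le\sqrt{2k}$. If equality holds, the same argument gives $Ae_u=Ae_v=\mathbf 1_B$ and $A\mathbf 1_B=k(e_u+e_v)$. Hence $G=K_{2,k}$.

**Weights and the Laplacian.** The proof of Theorem 1 also applies to a symmetric integer matrix $M$ with positive weights on the edges of $G$, weight $1$ on the bridge, zeros on non-edges, and arbitrary diagonal. Strong cospectrality gives $M_{uu}=M_{vv}$, so we may run the argument with $A=M-M_{uu}I$. (The vectors $y,y'$ are then weighted, but have the same supports.) The conclusion is that $M-M_{uu}I$ is the adjacency matrix of $P_2$ or $P_3$.

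Take $M$ to be the negative of the Laplacian. Since $P_3$ is not regular, Laplacian perfect state transfer crosses a bridge only in $P_2$. For trees, this is the theorem of Coutinho and Liu [5].
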